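\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\sA{{\mathcal A}}
\def\sL{{\mathcal L}}
\def\sH{{\mathcal H}}
\def\sE{{\mathcal E}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\def\wt{\widetilde}

\begin{document}

\title{\Large\bf Boundary Harnack principle for L\'evy processes with Gaussian components: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an arbitrary L\'evy process in $\R^d$, $d\ge2$, with a non-degenerate Gaussian component. The main result is a necessary and sufficient condition for the scale invariant boundary Harnack principle in a bounded Lipschitz open set. The L\'evy measure must be doubling away from the origin, and the mass it gives to small balls must decay faster than a rate determined by the classical harmonic functions of the set. We also identify the boundary decay rate whenever the principle holds. As a consequence, the boundary Harnack principle with linear decay holds in all $C^{1,{\rm Dini}}$ open sets if and only if the L\'evy measure is doubling and has lower dimension greater than $d-1$.
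\end{abstract}

\section{Introduction}

Up to a linear change of variables, the generator of a L\'evy process $X$ in $\R^d$, $d\ge 2$, with a non-degenerate Gaussian component is $\sL=\Delta+\sA$, where
$$
\sA u(x)=b\cdot\nabla u(x)+\int\big(u(x+z)-u(x)-z\cdot\nabla u(x)\1_{\{|z|\le1\}}\big)\,\nu(dz).
$$
Here $b\in\R^d$ and $\nu$ is a measure on $\R^d\setminus\{0\}$ with $\int(1\wedge|z|^2)\,\nu(dz)<\infty$. On small scales $X$ looks like Brownian motion. However, a harmonic function of $X$ also feels its values far away, and these may be arbitrarily large. Its boundary behavior is therefore not decided by the Laplacian alone.

The scale invariant boundary Harnack principle (BHP) with linear decay in $C^{1,1}$ open sets was proved for $\Delta+\Delta^{\alpha/2}$ in \cite{CKSV}. Kim, Song and Vondra\v{c}ek \cite[Theorem 1.2]{KSV} extended it to subordinate Brownian motions for which the Laplace exponent is a complete Bernstein function with positive drift and with a L\'evy density satisfying $\mu(t)\le c\mu(2t)$ near zero. They also showed that the BHP can fail if the large jumps are removed. Chen and Wang \cite{CW1} treated a class of diffusions with jumps in $C^{1,1}$ open sets.

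The work closest to ours is \cite{CW2}. For L\'evy processes it assumes that, for small $r$,
\begin{equation}\label{e:CW}
c^{-1}\nu(dz-x)\le\nu(dz)\le c\,\nu(dz-x)\quad\text{on }B(0,2r)^c,\qquad |x|<r .
\end{equation}
Under \eqref{e:CW} and mild regularity assumptions, the BHP in an open set is shown there to be equivalent to an inequality between the Green function and the mean exit time of $X$ itself. For a class of subordinate Brownian motions containing that of \cite{KSV}, this inequality is verified in Lipschitz domains with interior cones of angle greater than $\arccos(1/\sqrt d)$, and disproved in circular cones of at most that angle. Related results are the heat kernel estimates in $C^{1,\alpha}$ and Lipschitz open sets of \cite{W1,W2}, the BHP in a Lipschitz epigraph of \cite{Ep}, and the interior Harnack inequality of \cite{CM}, which uses a condition like \eqref{e:CW}. Versions of the BHP that are not scale invariant hold in arbitrary open sets, again under comparability assumptions on the jump kernel \cite{BKK,CW3}.

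The purpose of this paper is to decide, with no assumption on $b$ and $\nu$, in which bounded Lipschitz open sets the BHP holds, and to find the decay rate.

An open set $D$ with $\partial D\ne\emptyset$ is \emph{Lipschitz} with characteristics $(R,\Lambda)$, $R\le1\le\Lambda$, if each $Q\in\partial D$ is the origin of an orthonormal coordinate system $y=(\wt y,y_d)$ in which
$$
D\cap B(Q,R)=\{y\in B(0,R):y_d>\varphi_Q(\wt y)\},
$$
where $\varphi_Q(0)=0$ and $\varphi_Q$ has Lipschitz constant at most $\Lambda$. It is $C^{1,{\rm Dini}}$ if in addition $\nabla\varphi_Q(0)=0$ and the functions $\nabla\varphi_Q$ have a common non-decreasing modulus of continuity $\omega$ with $\int_0^1\omega(t)t^{-1}dt<\infty$. We write $\delta_D(x)={\rm dist}(x,D^c)$ and $\tau_U=\inf\{t\ge0:X_t\notin U\}$.

\begin{defn}
A Borel function $f:\R^d\to\R$ is \emph{harmonic} in an open set $V$ if $f(x)=\E_xf(X_{\tau_U})$, with absolute convergence, for every open $U$ with compact closure in $V$ and every $x\in U$. For $Q\in\partial D$, let $\sH(Q,r)$ be the set of $f\ge0$ that are harmonic in $D\cap B(Q,r)$, vanish on $D^c\cap B(Q,r)$, and are continuous at every point of $\partial D\cap B(Q,r)$.

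The \emph{BHP holds in $D$} if there are $C,r_0>0$ and $\kappa\in(0,1)$ such that for all $Q\in\partial D$, $r\le r_0$ and $f,g\in\sH(Q,r)$,
$$
f(x)g(y)\le Cf(y)g(x),\qquad x,y\in D\cap B(Q,\kappa r).
$$
It holds \emph{with rate} $p_Q$ if the same is true with the given positive function $p_Q$ in place of $g$.
\end{defn}

Solutions of $\Delta v=0$ will always be called \emph{classical} harmonic functions. Let $h_Q$ be the classical harmonic function in $D\cap B(Q,R/2)$ with boundary values $\delta_D$, extended by zero, and put
$$
m_Q(r):=\sup_{B(Q,r)}h_Q .
$$
For example, $m_Q(r)\asymp r^{\pi/\vartheta}$ for $r\le 1$ at a planar corner of angle $\vartheta$. Our two conditions are the following.

\begin{description}
\item[(A1)] There is $c$ such that $\nu(B(a,r))\le c\,\nu(B(a,r/2))$ whenever $0<r\le(|a|/2)\wedge1$.
\item[(A2)] There are $c$ and $\eps\in(0,1]$ such that, whenever $Q\in\partial D$ and $0<s\le r\le(|a|/2)\wedge1$,
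$$
\nu(B(a,s))\le c\Big(\frac sr\Big)^{d-2+\eps}\,\frac{m_Q(s)}{m_Q(r)}\,\nu(B(a,r)).
$$
\end{description}

Here is the main result.

\begin{thm}\label{t:main}
Let $X$ be any L\'evy process with generator $\Delta+\sA$ and let $D$ be a Lipschitz open set.
\begin{enumerate}
\item[(a)] If {\rm(A1)} and {\rm(A2)} hold, then the BHP holds in $D$.
\item[(b)] If $D$ is bounded and the BHP holds in $D$, then {\rm(A1)} and {\rm(A2)} hold.
\end{enumerate}
\end{thm}

The decay rate is that of a local operator in which the jumps shorter than $\delta_D(x)$ have been added to the covariance. Put
$$
\Sigma(r):=I+\frac12\int\Big(1-\frac{|z|}r\Big)^+zz^T\,\nu(dz),\qquad
L_D:=\sum_{i,j}\Sigma_{ij}(\delta_D(x))\,\partial_i\partial_j .
$$
Let $w_Q$ be defined in the same way as $h_Q$, with $L_D$ in place of $\Delta$.

\begin{thm}\label{t:rate}
If $D$ is a Lipschitz open set and {\rm(A1)} and {\rm(A2)} hold, then the BHP holds in $D$ with rate $w_Q$.
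\end{thm}

If $\nu$ is rotationally invariant, then $\Sigma(r)$ is a multiple of $I$ and $w_Q=h_Q$. In general $w_Q$ cannot be replaced by $h_Q$; see Example \ref{x:rate}. In smoother sets the rate is always linear, and (A2) says that $\nu$ has lower dimension greater than $d-1$:

\begin{description}
\item[(A3)] There are $c,\eps>0$ such that $\nu(B(a,s))\le c(s/r)^{d-1+\eps}\nu(B(a,r))$ whenever $0<s\le r\le(|a|/2)\wedge1$.
\end{description}

\begin{thm}\label{t:dini}
Suppose that $\nu\ne0$. The following are equivalent.
\begin{enumerate}
\item[(i)] {\rm(A1)} and {\rm(A3)} hold.
\item[(ii)] For every $C^{1,{\rm Dini}}$ open set $D$ there is $C=C(X,R,\Lambda,\omega)$ such that for all $Q\in\partial D$, $r\in(0,R]$ and $f\in\sH(Q,r)$,
$$
\frac{f(x)}{\delta_D(x)}\le C\,\frac{f(y)}{\delta_D(y)},\qquad x,y\in D\cap B(Q,r/2).
$$
\item[(iii)] The BHP holds in at least one bounded Lipschitz open set.
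\end{enumerate}
\end{thm}

The next corollary covers every discontinuous subordinate Brownian motion with a Gaussian component.

\begin{cor}\label{c:sbm}
Let $\nu(dz)=j(|z|)dz\ne0$ with $j$ non-increasing. Then {\rm(A1)} is equivalent to
\begin{equation}\label{e:J}
j(r)\le c\,j(r+(r\wedge1)),\qquad r>0,
\end{equation}
and it implies {\rm(A3)}. The BHP holds in a bounded Lipschitz open set $D$ if and only if \eqref{e:J} holds and, for some $c,\eps>0$,
\begin{equation}\label{e:subq}
m_Q(r)\le c\,(r/s)^{2-\eps}m_Q(s),\qquad Q\in\partial D,\quad 0<s\le r\le1 .
\end{equation}
It holds with rate $\delta_D$ if and only if \eqref{e:J} holds and $m_Q(r)\asymp r$ uniformly in $Q\in\partial D$ and $r\le1$.
\end{cor}

\begin{remark}
The processes of \cite{KSV} satisfy \eqref{e:J}, by \cite[Section 2]{KSV}. Thus Theorem \ref{t:dini} contains the main theorem of that paper. Condition \eqref{e:subq} accounts for the critical angle in \cite{CW2}, since the positive classical harmonic function of the critical cone is quadratic. Unlike \eqref{e:CW}, our conditions admit singular L\'evy measures. The Dini condition cannot be dropped even for Brownian motion \cite{Wi,Sa}.

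We do not treat degenerate Gaussian components. Also, the necessity statements use functions that may be positive on $D^c\setminus B(Q,r)$, as is allowed in \cite{KSV,CW2}. We make no necessity claim for the smaller class of functions vanishing on all of $D^c$.
\end{remark}

Let us describe the proofs. For sufficiency, we approximate a harmonic function at each scale by a multiple of $h_Q$, and we carry its nonlocal tail along as part of the error. Condition (A2) makes the tail decay faster than $h_Q$. The iteration is of Campanato type. Propagating the positivity of $g-cf$ through the scales is the strategy of De Silva and Savin \cite{DS}, and the passage from boundary decay to the Carleson estimate follows \cite{CFMS}. The competition between a source term and the growth of $h_Q$ is familiar from the BHP for equations with a right hand side \cite{AS,RT}.

For necessity, we test the BHP on Poisson kernels. At boundary points where $D$ has a supporting half-space, this shows that $\nu$ cannot concentrate near the flat face of a half-ball. A growth argument in the style of Borel's lemma turns that into (A1). At general boundary points the same test gives a summed form of (A2), which improves itself to (A2).

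Section 2 contains interior estimates. Sections 3 and 4 deal with half-spaces and Lipschitz open sets. The two parts of Theorem \ref{t:main} are proved in Sections 5 and 6, and the remaining results in Section 7. Section 8 gives examples.

The letters $c,c_1,\dots$ denote positive constants that may change from one appearance to the next. They may depend on $X$, on the characteristics of $D$ and on the constants in the hypotheses in force, but not on $Q$, the radii or the functions considered. A radius is \emph{small} if it is less than such a constant. We write $u\asymp v$ if $c^{-1}v\le u\le cv$, and $\bar z:=|z|\wedge1$.

\section{Setting and Preliminary Results}

We write $X=W+Y$, where $W$ is a Brownian motion with generator $\Delta$ and $Y$ is an independent L\'evy process with generator $\sA$ and $Y_0=0$. In particular, the density of $X_t$ is a mixture of translates of the density of $W_t$. Put
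$$
\eta(r):=r|b|+3\int\big(|z|^2\wedge r|z|\wedge r\big)\,\nu(dz).
$$
Then $\eta$ is non-decreasing and $\eta(0+)=0$. Splitting the integrals at $|z|=r$ and $|z|=1$ gives, for $r\le1$,
\begin{equation}\label{e:eta}
r^2|\sA u|\le\eta(r)\big(\|u\|_\infty+r\|\nabla u\|_\infty+r^2\|\nabla^2u\|_\infty\big),\qquad r^2\nu(|z|\ge r)\le\eta(r).
\end{equation}

For a bounded open set $U$ let
$$
H_UF(x):=\E_xF(X_{\tau_U}),\quad G_U\phi(x):=\E_x\int_0^{\tau_U}\phi(X_t)\,dt,\quad JF(y):=\int F(y+z)\,\nu(dz).
$$
If $F\ge0$ vanishes near $\overline U$, the L\'evy system formula gives
\begin{equation}\label{e:IW}
H_UF=G_U(JF)\quad\text{on }U.
\end{equation}
For $F,\psi\ge0$, Fubini's theorem gives
\begin{equation}\label{e:fub}
\int\psi(y)JF(y)\,dy=\int F(v)\int\psi(v-z)\,\nu(dz)\,dv .
\end{equation}
Suppose that $u$ is bounded, $C^2$ in $U$ and continuous at every point of $\overline U$. Let $U_n\uparrow U$ be open and relatively compact in $U$. Dynkin's formula, \eqref{e:IW} and quasi-left continuity give $H_Uu-u=\lim_nG_{U_n}\sL u$. In particular,
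\begin{equation}\label{e:dyn}
|H_Uu-u|\le G_U|\sL u| .
\end{equation}

\begin{lemma}\label{l:basic}
The following hold for small $r$, open $U$ and Borel $\phi\ge0$.
\begin{enumerate}
\item[(1)] $\P_x(\tau_{B(x,r)}\le t)\le ct/r^2$. If $U\subset B(x_0,r)$ and $x\in B(x_0,r/2)$, then $\P_x(X_{\tau_U}\notin B(x_0,r))\le cr^{-2}\E_x\tau_U$.
\item[(2)] Let $U\subset B(x_0,r)$ and $\eps>0$. If $\int_{U\cap B(y,t)}\phi\le N(t/r)^{d-2+\eps}$ for all $y\in U$ and $t\le r$, then $G_U\phi\le c(\eps)r^{2-d}N$. In particular $\E_x\tau_U\le cr^2$.
\item[(3)] If $|x-y|\le Nr$ and $U$ contains the $4r$-neighborhood of the segment $[x,y]$, then
$$
\E_x[\phi(X_t);t<\tau_U]\ge c(N)\,r^{-d}\int_{B(y,r)}\phi,\qquad r^2/2\le t\le r^2 .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Dynkin's formula and \eqref{e:eta} to a smooth cutoff that is $0$ on $B(x_0,r/2)$ and $1$ outside $B(x_0,r)$. The same argument for $Y$ gives $\P(\sup_{t\le r^2}|Y_t|\ge r)\le c\eta(r)\le1/2$.

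(2) The density of $X_t$ is at most $(4\pi t)^{-d/2}$, so $\sup_y\P_y(\tau_U>c_1r^2)\le1/2$ for some $c_1$. Summing the Gaussian density over a grid of cubes of side comparable to $\sqrt t$ gives
$$
\E_y(\phi\1_U)(X_t)\le cNt^{-d/2}(\sqrt t/r)^{d-2+\eps},\qquad y\in\R^d,\ t\le c_1r^2 .
$$
Integrate over $(0,c_1r^2)$ and use the Markov property at the times $kc_1r^2$.

(3) Condition on a path of $Y$ with $\sup_{t\le r^2}|Y_t|<r$. Up to time $r^2$, $X$ stays in $U$ as long as $W$ stays in the $3r$-neighborhood of $[x,y]$. The Dirichlet heat kernel of that neighborhood, started from $x$, is at least $c(N)r^{-d}$ on $B(y,2r)$ for the given $t$.
\end{proof}

\begin{lemma}\label{l:hol}
If $r$ is small, $\|u\|_\infty\le1$ and $u$ is harmonic in $B(x,3r)$, then $|u(x)-u(y)|\le c(|x-y|/r)^{2/3}$ for $y\in B(x,r)$.
\end{lemma}

\begin{proof}
We have $u(y)=\E_yu(X_{t\wedge\tau_{B(y,r)}})$, so $|u(y)-\E_yu(X_t)|\le ct/r^2$. Because of the Gaussian factor, $y\mapsto\E_yu(X_t)$ has Lipschitz constant at most $ct^{-1/2}$. Take $t=r^{4/3}|x-y|^{2/3}$.
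\end{proof}

\begin{lemma}\label{l:doub}
Suppose that the inequality in {\rm(A1)} holds for $r\le\vartheta_0(|a|\wedge1)$, for some $\vartheta_0\in(0,1/2]$.
\begin{enumerate}
\item[(1)] If $r\le(|a|/2)\wedge1$, $a'\in B(a,r)$ and $\vartheta\in(0,1)$, then $\nu(B(a,r))\le c(\vartheta)\nu(B(a',\vartheta r))$. In particular {\rm(A1)} holds.
\item[(2)] Let $\nu\ne0$. Then $\nu$ has full support. If the inequality in {\rm(A2)} holds with a positive function $M$ in place of $m_Q$, then $M(r)\le c(r/s)^{2-\eps}M(s)$ for $s\le r\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\rho=(\vartheta\wedge\vartheta_0)r/2$. If $z,z'\in B(a,r)$ and $|z-z'|\le\rho$, then $\nu(B(z,\rho))\le\nu(B(z',2\rho))\le c\nu(B(z',\rho))$. Cover $B(a,r)$ by boundedly many such balls and join each of them to $B(a',\rho)$ by a chain.

(2) Full support follows from (1) and the connectedness of $\R^d\setminus\{0\}$. Now integrate the inequality over $|a|\ge2$, and note that for $t\le1$,
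$$
|B(0,t)|\,\nu(|z|\ge3)\le\int_{|a|\ge2}\nu(B(a,t))\,da\le|B(0,t)|\,\nu(|z|\ge1).\qedhere
$$
\end{proof}

We measure the influence of distant values of $u$ by the tail
$$
T_{x,r}(u):=r^{2-d}\int_{B(x,r)^c}|u(v)|\,\nu(B(v-x,r/2))\,dv .
$$
By Fubini's theorem and \eqref{e:eta},
\begin{equation}\label{e:tailb}
T_{x,r}(u)\le c\,\eta(r)\|u\|_\infty,\qquad r\le 1.
\end{equation}

\begin{lemma}\label{l:tail}
Assume {\rm(A1)} and {\rm(A2)}, and let $r$ be small.
\begin{enumerate}
\item[(1)] If $U\subset B(x,r/4)$, then $H_U(|u|\1_{B(x,r)^c})\le cT_{x,r}(u)$ on $B(x,r)$.
\item[(2)] If $f\ge0$ is harmonic in $B(y,5\vartheta r)\subset B(x,r/2)$, then $T_{x,r}(f)\le c(\vartheta)f(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $F=|u|\1_{B(x,r)^c}$. Let $y\in U$ and $t\le r/4$. By \eqref{e:fub}, (A2) and the monotonicity of $m_Q$,
$$
\int_{B(y,t)}JF=\int F(v)\nu(B(v-y,t))\,dv\le c\Big(\frac tr\Big)^{d-2+\eps}\int F(v)\nu(B(v-y,r/4))\,dv .
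$$
The last integral is at most $r^{d-2}T_{x,r}(u)$. Apply \eqref{e:IW} and Lemma \ref{l:basic}(2).

(2) Put $F=f\1_{B(x,r)^c}$. By \eqref{e:IW}, Lemma \ref{l:basic}(3) and \eqref{e:fub},
$$
f(y)\ge G_{B(y,4\vartheta r)}(JF)(y)\ge c(\vartheta r)^{2-d}\int F(v)\nu(B(v-y,\vartheta r))\,dv .
$$
Apply Lemma \ref{l:doub}(1).
\end{proof}

\begin{prop}[Harnack inequality]\label{p:har}
Assume {\rm(A1)} and {\rm(A2)}. If $r$ is small and $f\ge0$ is harmonic in $B(x_0,2r)$, then $f(x)\le cf(y)$ for $x,y\in B(x_0,r)$.
\end{prop}

\begin{proof}
By a chain argument we may assume that $f$ is harmonic in $B(x_0,16r)$. Since $H_{B(x_0,15r)}(f\wedge n)\uparrow f$, it suffices to treat bounded $f$ that are harmonic in $B(x_0,15r)$. Fix $y\in B(x_0,r)$. Lemma \ref{l:basic}(3) gives $\int_{B(x_0,3r)}f\le cr^df(y)$.

For $x\in B(x_0,2r)$ put $\rho=\rho(x)=(2r-|x-x_0|)/2$ and $U=B(x,\rho/4)$. We use $f(x)=\E_xf(X_{t\wedge\tau_U})$ with $t=\sigma\rho^2$. By Lemmas \ref{l:basic}(1) and \ref{l:tail}(1),
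$$
f(x)\le c(\sigma)\rho^{-d}\int_Uf+c_1\sigma\sup_{B(x,\rho)}f+cT_{x,\rho}(f).
$$
By Lemma \ref{l:tail}(2), $T_{x,\rho}(f)\le c\inf_Uf\le c\rho^{-d}\int_Uf$. Since $\rho(\cdot)\ge\rho(x)/2$ on $B(x,\rho(x))$, the finite number $S=\sup_{B(x_0,2r)}\rho^df$ satisfies $S\le c(\sigma)r^df(y)+2^dc_1\sigma S$. Choose $\sigma=2^{-d-1}/c_1$.
\end{proof}

\section{Analysis on half-spaces}

In this section and the next, (A1) and (A2) are not assumed. Put
\begin{equation}\label{e:k}
k(t):=|b|+2\int_{|z|\ge t}\bar z\,\nu(dz).
\end{equation}
For every L\'evy measure we have $\int_0^1k(t)\,dt=|b|+2\int\bar z^2\,\nu(dz)<\infty$.

\begin{lemma}\label{l:slab}
Let $|e|=1$, let $r$ be small, and let $U\subset\{y:0<y\cdot e<r\}$ be bounded and open. Then $\E_y\tau_U\le4r\,y\cdot e$ for $y\in U$. The same holds for the dual process $-X$.
\end{lemma}

\begin{proof}
Since $k$ is monotone, it has a continuous integrable majorant $k^*$ on $(0,1]$. Let $2r\le1$ and $\int_0^{2r}k^*\le1/2$. Define a continuous function $\psi$ on $\R$ by $\psi(0)=0$,
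$$
\psi'(t)=1-\frac t{4r}-\int_0^tk^*\quad\text{on }(0,2r),
$$
and $\psi'=0$ outside $[0,2r]$. Then $\psi$ is concave on $[0,\infty)$, $0\le\psi'\le1$ and $0\le\psi\le1$. Let $u(y)=\psi(y\cdot e)$ and $t=y\cdot e\in(0,r)$. By concavity, the jumps with $|z|<t$ make a non-positive contribution to $\sA u(y)$. The drift and the other jumps contribute at most $k(t)$. Hence $\sL u(y)\le\psi''(t)+k(t)\le-1/(4r)$, and Dynkin's formula gives $\E_y\tau_U\le4ru(y)\le 4rt$. The dual process has the same $k$.
\end{proof}

The next proposition will produce the doubling condition.

\begin{prop}\label{p:doub}
Suppose that there are $N\ge1$ and $\vartheta\in(0,1/(2N)]$ such that
\begin{equation}\label{e:flat}
\nu\big(\{z\in B(a,\rho):(z-a)\cdot e>0\}\big)\le\frac N\rho\int_{B(a,N\rho)}\big((z-a)\cdot e\big)^+\nu(dz)
\end{equation}
whenever $|e|=1$ and $0<\rho\le\vartheta(|a|\wedge1)$. Then {\rm(A1)} holds.
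\end{prop}

\begin{proof}
Fix $a$ and $0<r\le\vartheta(|a|\wedge1)/10$. Put
$$
V(t)=\nu(B(a,t)),\qquad F(t)=\int_0^tV(s)\,ds=\int(t-|z-a|)^+\nu(dz).
$$
Both are finite for $t\le5r$. Let $t\in[r/2,3r]$ and $\rho\le r/2$. Choose a maximal $\rho/2$-separated subset $\{a_i\}$ of $\partial B(a,t)$, and let $e_i$ be the inward normal at $a_i$. The half-balls $\{z\in B(a_i,\rho):(z-a_i)\cdot e_i>0\}$ cover $B(a,t)\setminus B(a,t-\rho/2)$, and the balls $B(a_i,N\rho)$ have bounded overlap. For $z\in B(a_i,N\rho)$,
$$
|z-a|\le\frac{t^2+|z-a|^2}{2t}=t-(z-a_i)\cdot e_i+\frac{|z-a_i|^2}{2t},
$$
so $(z-a_i)\cdot e_i\le t+N^2\rho^2/r-|z-a|$. Sum \eqref{e:flat} over $i$ and add $V(t-\rho/2)\le2F(t)/\rho$. This gives $V(t)\le c\rho^{-1}F(t+N^2\rho^2/r)$. With $\rho=\sqrt{\ell r}/N$ we obtain
\begin{equation}\label{e:VF}
V(t)\le c_1(\ell r)^{-1/2}F(t+\ell),\qquad r/2\le t\le3r,\quad0<\ell\le r/4 .
\end{equation}

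Let $\ell_0=c_2r$, where $c_2\le1/4$ and $c_1\sqrt{2c_2}\le1/4$. We claim that $F(t+\ell_0)\le2F(t)$ for $t\in[r/2,2r]$. Suppose that $F(t+\ell)>2F(t)$, where $\ell\le\ell_0$ and $t':=t+\ell\in[r/2,3r]$. By \eqref{e:VF} with $\ell/2$ in place of $\ell$,
$$
\tfrac12F(t')<F(t')-F(t)\le\ell V(t')\le c_1\sqrt{2\ell/r}\,F(t'+\ell/2)\le\tfrac14F(t'+\ell/2).
$$
Thus the pair $(t',\ell/2)$ has the same property as $(t,\ell)$. If the claim failed at $t$, iteration would give $F(t+2\ell_0)\ge2^nF(t+\ell_0)>0$ for every $n$, which is impossible.

The claim yields $rV(r)\le F(2r)\le cF(r/2)\le crV(r/2)$. Now apply Lemma \ref{l:doub}(1).
\end{proof}

\section{Analysis on Lipschitz open sets}

From now on $D$ is a Lipschitz open set. Given $Q\in\partial D$, we use the coordinates at $Q$ and write $h=h_Q$, $m=m_Q$ and
$$
B_r=B(Q,r),\quad D_r=D\cap B_r,\quad A_r=A_r(Q)=(\wt0,r),\quad M_u(r)=\sup_{D_r}|u| .
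$$
The cone $\Gamma=\{y:y_d>2\Lambda|\wt y|\}$ satisfies $\delta_D(y)\ge|y|/(4\Lambda)$ for $y\in\Gamma\cap\overline B_{R/2}$. For $r\le R$, the set $B_r\setminus D$ contains a ball of radius $cr$.

\begin{lemma}\label{l:bdry}
There is $\gamma_0\in(0,1/2)$ such that the following hold for small $r$.
\begin{enumerate}
\item[(1)] $G_U\1_{\{\delta_D\le r\}}\le cr^2$ for every bounded open $U\subset D$.
\item[(2)] If $\|u\|_\infty\le1$, $u=H_{D_r}u$ and $u=0$ on $B_r\setminus D$, then $u$ is continuous in $B_r$ and $|u(x)|\le c(|x-Q|/r)^{\gamma_0}+c\eta(r)$ there. In particular $u\in\sH(Q,r)$ if $u\ge0$.
\item[(3)] If $f\in\sH(Q,r)$, $U\subset D$ is open and $\overline U\subset B_r$, then $f=H_Uf$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:basic}(3) to a ball in $B_\rho\setminus D$. It shows that, from any point of $\overline B_\rho$ and with probability at least $c_0>0$, the process enters $D^c$ before time $\rho^2$ and before leaving $B_{2\rho}$.

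(1) The supremum $S$ of the left side is finite, since $U$ is bounded. Stop $X$ when it first enters $\{\delta_D\le r\}$ and let it run for a further time $r^2$. This gives $S\le r^2+(1-c_0)S$.

(2) For $4\rho\le r$ we have $u=H_{D_{2\rho}}u$. By \eqref{e:IW} and \eqref{e:eta}, the probability of leaving $D_{2\rho}$ by a jump to $B_{4\rho}^c$ is at most $c\eta(\rho)$. Hence $M_u(\rho)\le(1-c_0)M_u(4\rho)+c\eta(\rho)$. Iteration gives the bound and $M_u(0+)=0$. The same argument applies at every point of $\partial D\cap B_r$, and Lemma \ref{l:hol} applies in $D_r$.

(3) We argue as in \cite[Lemma 4.2]{CKSV}. Let $\tau_n$ be the exit time from $U\cap\{\delta_D>1/n\}$, so that $f(x)=\E_xf(X_{\tau_n})$. The contribution of $\{\tau_n<\tau_U\}$ is at most $\sup_{U\cap\{\delta_D\le1/n\}}f$, which tends to $0$. If $\tau_n<\tau_U$ for all $n$, then $X_{\tau_U}\in\partial D\cap\overline U$ by quasi-left continuity, so $f(X_{\tau_U})=0$. Conclude by monotone convergence.
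\end{proof}

\begin{lemma}\label{l:approx}
There is a non-decreasing function $\eta_1\ge\eta$, independent of $Q$ and with $\eta_1(0+)=0$, such that the following holds for small $s$. Suppose that $\|u\|_\infty\le1$, $u=H_{D_{2s}}u$ and $u=0$ on $B_{2s}\setminus D$. Let $v$ be the classical harmonic function in $D_s$ with boundary values $u$. Then $|u-v|\le\eta_1(s)$ in $D_s$.
\end{lemma}

\begin{proof}
Let $\sigma\le1/100$. For $x\in\overline{D_s}$ and $|y-x|\le\sigma s$ we have
$$
|u(x)-u(y)|\le\Omega:=c\big(\sigma^{\gamma_0/2}+\eta(s)\big).
$$
This follows from Lemma \ref{l:hol} if $\delta_D(x)\ge3\sqrt\sigma s$. Otherwise it follows from Lemma \ref{l:bdry}(2), applied with radius $s/2$ at a boundary point nearest to $x$.

Let $u^*$ be the convolution of $u$ with a standard mollifier supported in $B(0,\sigma s)$. On $\overline{D_s}$ we get $|u^*-u|\le\Omega$ and $|\Delta u^*|\le c\Omega(\sigma s)^{-2}$. By translation invariance, $u^*$ is harmonic in $D_s\cap\{\delta_D>\sigma s\}$. Being smooth, it satisfies $\sL u^*=0$ there, so in that set $|\Delta u^*|\le c\eta(s)(\sigma s)^{-2}$ by \eqref{e:eta}. Now apply \eqref{e:dyn} and Lemma \ref{l:bdry}(1) to the process $W$. We obtain $|u-v|\le c\Omega+c\sigma^{-2}\eta(s)$. Take $\sigma=(s+\eta(s))^{1/3}$.
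\end{proof}

We next recall the facts we need about $L=\Delta$ and $L=L_D$. Note that
\begin{equation}\label{e:Sig}
I\le\Sigma(r)\le(1+\eta(r))I,\qquad\|\Sigma(r')-\Sigma(r)\|\le c(r'-r)/r,\qquad r\le r'\le1 .
\end{equation}
So $L$ is uniformly elliptic near $\partial D$, with continuous coefficients that are locally Lipschitz in $D$. The Dirichlet problem in $D_r$ with continuous data has a unique classical solution, and the Harnack inequality and the interior Schauder estimates hold \cite[Chapters 6 and 9]{GT}.

We also use the Carleson estimate, the boundary H\"older estimate and the BHP for $L$ \cite{JK,Ba,FGMS}, in the following form. There are $K\ge1$ and $\gamma\in(0,1)$ with this property. Let $Kr\le R$, and let $u,v\ge0$ solve $Lu=Lv=0$ in $D_{Kr}$, vanish continuously on $\partial D\cap B_{Kr}$, and satisfy $u(A_r)=v(A_r)=1$. Then
\begin{equation}\label{e:class}
u\le c\,(\delta_D/r)^\gamma\ \text{ and }\ u\le cv\ \text{ in }D_r,\qquad\mathop{\rm osc}_{D_t}\frac uv\le c\,(t/r)^\gamma\ \text{ for }t\le r .
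\end{equation}

Let $p=h_Q$ or $p=w_Q$. Then $p\le1$. A barrier at $A_{R/2}$ and the Harnack inequality give $p(A_{R/4})\ge c$. Hence there is $\beta\ge1$ such that
\begin{equation}\label{e:Mp}
M_p(r)\le c\,p(A_{r/2})\ \ (r\le R/2),\qquad c^{-1}\Big(\frac sr\Big)^\beta\le\frac{M_p(s)}{M_p(r)}\le c\Big(\frac sr\Big)^\gamma\ \ (s\le r\le1).
\end{equation}
Let $v$ be a bounded classical harmonic function in $D_s$, $s\le R/2$, that vanishes continuously on $\partial D\cap B_s$. In $D_{s/2}$ it is a difference of two non-negative such functions bounded by $M_v(s)$. By \eqref{e:class} and \eqref{e:Mp}, the limit $\lambda(v):=\lim_{y\to Q}v(y)/h(y)$ exists, and
\begin{equation}\label{e:lam}
|\lambda(v)|\le c\,\frac{M_v(s)}{m(s)},\qquad M_{v-\lambda(v)h}(t)\le c\Big(\frac ts\Big)^\gamma\frac{M_v(s)}{m(s)}\,m(t),\quad t\le s .
\end{equation}
Moreover,
\begin{equation}\label{e:lam+}
\lambda(v)\ge c\,v(A_{s/2})/m(s)\qquad\text{if }v\ge0 .
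\end{equation}

\begin{lemma}\label{l:asym}
Let $p\ge0$ satisfy $0<M_p(s)\le c\,p(A_{s/2})$ for small $s$. Suppose that for small $s$ there is a classical harmonic function $v_s\ge0$ in $D_s$, vanishing continuously on $\partial D\cap B_s$, such that $M_{p-v_s}(s)/M_p(s)\to0$ as $s\to0$. Then for every $\alpha>0$ and all small $s\le r$,
$$
c(\alpha)^{-1}\Big(\frac sr\Big)^\alpha\frac{m(s)}{m(r)}\le\frac{M_p(s)}{M_p(r)}\le c(\alpha)\Big(\frac rs\Big)^\alpha\frac{m(s)}{m(r)} .
$$
The conclusion is uniform in $Q$ if the hypotheses are.
\end{lemma}

\begin{proof}
By \eqref{e:lam} and \eqref{e:lam+}, $M_{v_s}(\theta s)\asymp M_p(s)m(\theta s)/m(s)$ for all small $\theta$ and $s$, with constants independent of $\theta$. Since $m(\theta s)/m(s)\ge c\theta^\beta$, there is $c_1$ independent of $\theta$ such that
$$
c_1^{-1}\frac{M_p(s)}{m(s)}\le\frac{M_p(\theta s)}{m(\theta s)}\le c_1\frac{M_p(s)}{m(s)},\qquad s\le s(\theta).
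$$
Choose $\theta$ with $\theta^{-\alpha}\ge c_1$ and iterate. The intermediate scales and those above $s(\theta)$ cost only a constant, because $M_p$ and $m$ are doubling functions.
\end{proof}

\section{Carleson estimate and boundary Harnack principle}

In this section we assume (A1) and (A2), and we write $T_s=T_{Q,s}$. We may suppose that $\gamma\le\eps$. After enlarging $K$ and $\beta$, Proposition \ref{p:har} and a chain of balls give, for small $\rho$,
\begin{equation}\label{e:chain}
f(x)\le c\Big(\frac\rho{\delta_D(x)\wedge\delta_D(y)}\Big)^\beta f(y),\qquad f\in\sH(Q,K\rho),\quad x,y\in D\cap\overline B_\rho .
\end{equation}
A function $f\in\sH(Q,2s)$ is bounded on $B_s$, by Proposition \ref{p:har} and its continuity at the boundary. By Lemma \ref{l:tail}(2),
\begin{equation}\label{e:TM}
T_s(f)\le cf(A_{s/4})\le cM_f(s).
\end{equation}
For a parameter $\theta\in(0,1/8]$ and $\lambda\in\R$ define
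$$
\sE_s(u,\lambda):=\frac{M_{u-\lambda h}(s)+\theta^{-\beta-1}T_s(u)}{m(s)} .
$$

\begin{lemma}\label{l:step}
There is $C_0\ge1$, independent of $\theta$, such that the following holds for $s\le s(\theta)$. Let $u$ be a difference of two functions in $\sH(Q,2s)$, let $\lambda\in\R$, and put $\sE=\sE_s(u,\lambda)$. Then there is $\lambda'$ with
$$
|\lambda'-\lambda|\le C_0(\sE+\theta|\lambda|),\qquad\sE_{\theta s}(u,\lambda')\le C_0\theta^\gamma(\sE+|\lambda|).
$$
\end{lemma}

\begin{proof}
Put $N=\sE+|\lambda|$, so that $M_u(s)\le Nm(s)$. Let $s$ be so small that $\eta_1(s)\le\theta^{2\beta+2}$. By Lemma \ref{l:bdry}(3),
$$
u=H_{D_{s/4}}(u\1_{B_s})+H_{D_{s/4}}(u\1_{B_s^c}).
$$
Apply Lemma \ref{l:approx} to the first term and Lemma \ref{l:tail}(1) to the second. We get a classical harmonic function $v$ in $D_{s/8}$, vanishing continuously on $\partial D\cap B_{s/8}$, such that $|v|\le Nm(s)$ and
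$$
M_{u-v}(s/8)\le\eta_1(s)M_u(s)+cT_s(u)\le c\theta^{\beta+1}Nm(s)\le c\theta Nm(\theta s).
$$
Let $\lambda'=\lambda(v)$. The first inequality in \eqref{e:lam}, applied to $v-\lambda h$, gives $|\lambda'-\lambda|\le c(\sE+\theta N)$. The second, applied to $v$, gives $M_{u-\lambda'h}(\theta s)\le c\theta^\gamma Nm(\theta s)$.

For the tail, apply (A2) to $u\1_{B_s^c}$ and \eqref{e:tailb} to $u\1_{B_s}$. This gives
$$
T_{\theta s}(u)\le c\theta^\eps\frac{m(\theta s)}{m(s)}T_s(u)+c\eta(s)M_u(s)\le c\theta^{\beta+1}(\theta^\eps\sE+\theta N)\,m(\theta s).\qedhere
$$
\end{proof}

We now fix $\zeta\in(0,1/(4C_0)]$ such that $h(A_{s/2})\ge\zeta m(s)$ for $s\le R/2$. Then we fix $\theta$ such that $C_0\theta^\gamma\le\zeta/8$. With these choices, Lemma \ref{l:step} shows that
\begin{equation}\label{e:cone}
\lambda>0,\ \ \sE_s(u,\lambda)\le\zeta\lambda\quad\Longrightarrow\quad\lambda'\ge\lambda/2,\ \ \sE_{\theta s}(u,\lambda')\le\zeta\lambda' .
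\end{equation}

\begin{thm}[Carleson estimate]\label{t:carl}
If $r$ is small and $f\in\sH(Q,4Kr)$, then $M_f(r)\le cf(A_r)$.
\end{thm}

\begin{proof}
Each application of Lemma \ref{l:step} multiplies $\sE+|\lambda|$ by at most $3C_0$. Start from $\lambda=0$ and use \eqref{e:TM} and \eqref{e:Mp}. For every $u\in\sH(Q,2s)$ we get
$$
M_u(\theta^ks)\le(3C_0)^k\sE_s(u,0)\,m(\theta^ks)\le c(3C_0\theta^\gamma)^kM_u(s)\le c\,2^{-k}M_u(s).
$$
This holds at every boundary point. Fix $k$ such that the last expression is at most $2^{-\beta-1}M_u(s)$.

Put $\ell(x)=2r-|x-Q|$ and $S=\sup_{D_{2r}}\ell^\beta f<\infty$. Let $x\in D_{2r}$ and $\ell=\ell(x)$. If $\delta_D(x)\ge\theta^k\ell/8$, then $\ell^\beta f(x)\le cr^\beta f(A_r)$ by \eqref{e:chain}. Otherwise let $Q'$ be a boundary point nearest to $x$. Then $x\in B(Q',\theta^k\ell/4)$ and $B(Q',\ell/4)\subset B(x,\ell/2)$, so
$$
f(x)\le2^{-\beta-1}\sup_{B(x,\ell/2)}f\le\tfrac12\ell^{-\beta}S .
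$$
Hence $S\le cr^\beta f(A_r)+S/2$, and the theorem follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}(a)]
Let $r$ be small. Let $B'$ be the closed ball of radius $r/(100\Lambda)$ about $A_r$, and put $u_0=H_{D_{2r}\setminus B'}\1_{B'}$. Then $0\le u_0\le1$ and $u_0\in\sH(Q,r/2)$. By Lemma \ref{l:basic}(3),
\begin{equation}\label{e:u0}
u_0(A_t)\ge c(\vartheta),\qquad\vartheta r\le t\le r,\quad \vartheta\in(0,1).
\end{equation}
We claim that every $f\in\sH(Q,4Kr)$ satisfies
\begin{equation}\label{e:axis}
f(A_t)\asymp f(A_r)\,u_0(A_t),\qquad0<t\le r .
\end{equation}
By Theorem \ref{t:carl} we may assume that $f(A_r)=1$. Then $f\ge c$ on $B'$, so $f\ge cu_0$ by Lemma \ref{l:bdry}(3).

For the upper bound, apply Lemma \ref{l:approx} to $u_0$ in $D_{r/4}$. By \eqref{e:lam}, \eqref{e:lam+} and \eqref{e:u0}, there is $\lambda\ge c/m(r)$ such that
$$
M_{u_0-\lambda h}(s)\le c(s/r)^\gamma m(s)/m(r)+\eta_1(r),\qquad s\le r/4 .
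$$
Take $s=\vartheta r$. Together with \eqref{e:tailb}, this gives
$$
\sE_s(u_0,\lambda)\le c\big(\vartheta^\gamma+\vartheta^{-\beta}\eta_1(r)\big)\lambda\le\zeta\lambda/2,
$$
provided we first fix $\vartheta$ small and then take $r$ small. By Theorem \ref{t:carl} and \eqref{e:TM}, $\sE_s(f,0)\le c/m(s)\le c_1\lambda$. Thus $u=u_0-\zeta f/(2c_1)$ satisfies $\sE_s(u,\lambda)\le\zeta\lambda$.

By \eqref{e:cone} there are $\lambda_k>0$ with $\sE_{\theta^ks}(u,\lambda_k)\le\zeta\lambda_k$ for all $k\ge0$. The choice of $\zeta$ then gives $u(A_{\theta^ks/2})\ge0$. This is the upper bound in \eqref{e:axis} for $t=\theta^ks/2$. For the other $t$ it follows from the Harnack inequality and \eqref{e:u0}.

Finally, let $f\in\sH(Q,6Kr)$ and $x\in D_r$, and let $Q'$ be a boundary point nearest to $x$. By \eqref{e:chain},
\begin{equation}\label{e:move}
f(x)\asymp f(A_{\delta_D(x)}(Q')),\qquad f(A_r(Q'))\asymp f(A_r(Q)).
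\end{equation}
Applying \eqref{e:axis} at $Q'$, we see that $f(x)$ is comparable to $f(A_r(Q))$ times a quantity that does not depend on $f$. This is the BHP with $\kappa=1/(6K)$.
\end{proof}

\section{Necessity of the conditions}

In this section we assume only that the BHP holds in $D$. We may take $r_0$ small and $\kappa\le1/2$. For $r\le r_0$ put $g_r=H_{D_r}\1_D\in\sH(Q,r)$, and let $B_r^*\subset\Gamma\cap B_{\kappa r}$ be the ball of radius $\kappa r/(20\Lambda)$ about $A_{\kappa r/2}$. Lemma \ref{l:basic}(3), applied to segments ending at $A_{2r}$, gives $c\le g_r\le1$ on $B_r^*$. So the BHP yields $f(x)\asymp f(y)g_r(x)$ for $f\in\sH(Q,r)$, $x\in D_{\kappa r}$ and $y\in B_r^*$.

Put $g=g_{r_0}$ and $n(s)=n_Q(s)=M_g(s)$. Taking $f=g$, we find that $n(s)\le cg(A_{s/2})$ for $s\le\kappa r_0$. Also $c\le n(s)\le1$ for $s\ge\kappa r_0$. Thus $n$ is positive and doubling on $(0,\infty)$, and it is continuous on $(0,r_0)$. Moreover,
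\begin{equation}\label{e:fn}
f(x)\asymp\frac{f(y)}{n(r)}\,g(x),\qquad f\in\sH(Q,r),\quad x\in D_{\kappa r},\quad y\in B_r^* .
\end{equation}
Recall that the origin is at $Q$. Define $\nu_a(E)=\nu(a-E)$.

\begin{lemma}\label{l:key}
Let $r\le r_0$. Let $\psi\ge0$ be a bounded upper semicontinuous function that vanishes outside $\overline B_r$ and dominates the mean exit time of the dual process from $D_r$. Then
$$
\int_{\Gamma\cap B_{r/2}}\frac{n(r)}{n(|y|)}\,|y|^{2-d}\,\nu_a(dy)\le c\,r^{-d}\int\psi\,d\nu_a,\qquad|a|>2r .
$$
\end{lemma}

\begin{proof}
Let $F\ge0$ be a bounded Borel function that vanishes on $\overline B_{2r}$. Put $f=H_{D_r}F\in\sH(Q,r)$ and $\phi=JF$. On $D_r$ the function $\phi$ is bounded and $f=G_{D_r}\phi$. For $k\ge2$ let
$$
s_k=2^{-k}r,\qquad S_k=\Gamma\cap\{s_k\le|y|<2s_k\},\qquad f_k=G_{D_r}(\phi\1_{S_k}).
$$
Then $\sum_kf_k\le f$, and $f_k\in\sH(Q,s_k)$ by Lemma \ref{l:bdry}(2).

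The segments from $A_{\kappa s_k/2}$ to points of $S_k$ lie in $\Gamma$ and have distance at least $cs_k$ from $D_r^c$. Cover $S_k$ by boundedly many balls whose radius is a small multiple of $s_k$. Lemma \ref{l:basic}(3) then gives $f_k(A_{\kappa s_k/2})\ge cs_k^{2-d}\int_{S_k}\phi$. Applying \eqref{e:fn} to each $f_k$ and summing, we get
$$
\liminf_{t\to0}\frac{f(A_t)}{g(A_t)}\ge c\int_{\Gamma\cap B_{r/2}}\frac{|y|^{2-d}}{n(|y|)}\,\phi(y)\,dy .
$$
By \eqref{e:fn} applied to $f$ and averaged over $y\in B_r^*$, the left side is at most $cn(r)^{-1}r^{-d}\int_{D_r}f$. By the duality of the killed processes \cite[Chapter II]{Be}, $\int_{D_r}f=\int G_{D_r}\phi\le\int\psi\phi$.

Now use \eqref{e:fub}. Since $F$ is arbitrary, the asserted inequality holds for almost every $a$ with $|a|>2r$. By Fatou's lemma, its left side is lower semicontinuous in $a$ and its right side is upper semicontinuous. Hence it holds for all such $a$.
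\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}(b)]
We may assume that $\nu\ne0$.

\smallskip\noindent\emph{Step 1: proof of {\rm(A1)}.}
Let $|e|=1$. Since $D$ is bounded, some $Q\in\partial D$ minimizes $x\cdot e$ over $\overline D$. With the origin at $Q$ we have $D\subset\{y\cdot e>0\}$. By Lemmas \ref{l:basic}(1) and \ref{l:slab}, $g_r(x)\le c|x|/r$ on $D_{r/2}$. So \eqref{e:fn} gives, at this point $Q$,
\begin{equation}\label{e:nlin}
n(s)\le c\,(s/r)\,n(r),\qquad s\le r\le1 .
\end{equation}
By Lemma \ref{l:slab} we may take $\psi(y)=4r(y\cdot e)^+\1_{\overline B_r}(y)$ in Lemma \ref{l:key}. Hence
\begin{equation}\label{e:cone2}
\int_{\Gamma\cap B_{r/2}}|y|^{1-d}\,\nu_a(dy)\le c\,r^{-d}\int_{\overline B_r}(y\cdot e)^+\nu_a(dy),\qquad|a|>2r .
\end{equation}

Let $|a|>3r$. Replace $a$ by $a+v$, which replaces $y$ by $y+v$ in the integrands, and integrate over $\{v\in e^\perp:|v|<r\}$. The right side becomes at most $cr^{-1}\int_{B_{2r}}(y\cdot e)^+\nu_a(dy)$.

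To estimate the left side, let $|y|<r/(10\Lambda)$ and $t=y\cdot e>0$. Since $A_s\cdot e\ge\delta_D(A_s)\ge s/(4\Lambda)$ for small $s$, the axis of $\Gamma$ contains a point $y'$ with $y'\cdot e=t$ and $t\le|y'|\le4\Lambda t$. The ball $B(y',t/(4\Lambda))$ lies in $\Gamma\cap B_{5\Lambda t}\subset B_{r/2}$. The vectors $v\in e^\perp$ for which $y+v$ is in this ball form a disc of radius $t/(4\Lambda)$, and they satisfy $|v|<r$. The integral of $|y+v|^{1-d}$ over this disc is at least $c$. Therefore
$$
\nu_a\big(\{y:|y|<r/(10\Lambda),\ y\cdot e>0\}\big)\le\frac cr\int_{|y|<2r}(y\cdot e)^+\nu_a(dy).
$$
This holds for all $e$, all $r\le r_0$ and all $|a|>3r$, with one constant. It gives \eqref{e:flat}, so (A1) follows from Proposition \ref{p:doub}.

\smallskip\noindent\emph{Step 2: {\rm(A2)} with $n$ in place of $m$.}
Let $Q\in\partial D$ and $a\ne0$ be arbitrary. Put
$$
\Phi(t)=\frac{t^{2-d}\,\nu(B(a,t))}{n(t)},\qquad I(r)=\int_0^r\Phi(t)\,\frac{dt}t .
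$$
By (A1), $\Phi(t)\asymp\Phi(t')$ for $t/2\le t'\le t\le(|a|/2)\wedge1$. In particular $\Phi\le cI$ in this range. Let $r\le r_0\wedge(|a|/4)$, and take $\psi=cr^2\1_{\overline B_r}$ in Lemma \ref{l:key}. By Lemma \ref{l:doub}(1), the sets $S_k$ defined above satisfy $\nu_a(S_k)\ge c\nu(B(a,2s_k))$. Hence $I(r)\le c_1\Phi(r)$ for some $c_1\ge1$.

Since $\Phi(r)=rI'(r)$ a.e., the function $r^{-\eps}I(r)$ is non-decreasing for $\eps=1/c_1$. Thus $\Phi(s)\le c(s/r)^\eps\Phi(r)$ for $s\le r$. Using doubling to enlarge the range of $r$, we obtain
\begin{equation}\label{e:A2n}
\nu(B(a,s))\le c\Big(\frac sr\Big)^{d-2+\eps}\frac{n(s)}{n(r)}\,\nu(B(a,r)),\qquad s\le r\le(|a|/2)\wedge1 .
\end{equation}

\smallskip\noindent\emph{Step 3: comparison of $n$ and $m$.}
By \eqref{e:A2n} and Lemma \ref{l:doub}(2), $n(r)\le c(r/s)^{2-\eps}n(s)$ for $s\le r\le1$. For small $s$ write
$$
g=H_{D_{2s}}(g\1_{B_{4s}})+H_{D_{2s}}(g\1_{B_{4s}^c}).
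$$
By \eqref{e:IW}, the second term is bounded on $D_{2s}$ by
$$
cs^2\int_{|z|\ge2s}n(2|z|)\,\nu(dz)\le c\,n(s)\int_{|z|\ge s}\bar z^2\,(s/\bar z)^\eps\,\nu(dz).
$$
The last integral tends to $0$ with $s$, by dominated convergence. Lemma \ref{l:approx} applies to the first term. Hence $g$ satisfies the hypotheses of Lemma \ref{l:asym}, uniformly in $Q$. So $n(s)/n(r)\le c(r/s)^{\eps/2}m(s)/m(r)$ for $s\le r\le1$, and \eqref{e:A2n} gives (A2) with $\eps/2$ in place of $\eps$.
\end{proof}

\section{Proofs of Theorems \ref{t:rate} and \ref{t:dini}}

Suppose that (A1) and (A2) hold. Then the BHP holds, so the function $n_Q$ and the estimate \eqref{e:fn} are available; they did not require $D$ to be bounded. Apply \eqref{e:axis} to $f$ and to $g$, and use \eqref{e:move}. For small $r$ we get
\begin{equation}\label{e:rate}
f(x)\asymp f(A_r(Q))\,\frac{n_{Q'}(\delta_D(x))}{n_{Q'}(r)},\qquad f\in\sH(Q,6Kr),\quad x\in D_r,
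\end{equation}
where $Q'$ is a boundary point nearest to $x$. It remains to identify $n$.

\begin{lemma}\label{l:shadow}
Assume {\rm(A1)} and {\rm(A2)}. Let $p\ge0$ be a bounded Borel function vanishing on $D^c$. Suppose that for small $s$,
$$
0<M_p(s)\le c\,p(A_{s/2}),\qquad|H_{D_s}p-p|\le\xi(s)M_p(s),
$$
where $\xi$ does not depend on $Q$ and $\sum_k\xi(2^{-k})<\infty$. Then $n(s)/n(r)\asymp M_p(s)/M_p(r)$ for small $s\le r$.
\end{lemma}

\begin{proof}
Put $s_k=2^{-k}$, $u_k=H_{D_{s_k}}p$ and $a_k=M_p(s_k)/n(s_k)$. Let $N$ be large, $j\ge N$ and $x=A_{s_j/2}$. The constants below do not depend on $N$ or $j$.

Since $\xi(s_k)\to0$, we have $u_j(x)\asymp M_p(s_j)=a_jn(s_j)$. For the same reason $u_N(A_t)\asymp M_p(s_N)$ for $\kappa s_N/2\le t\le s_N/2$. By \eqref{e:fn} it follows that $u_N(x)\asymp a_Nn(s_j)$. For $N\le k<j$, the strong Markov property and \eqref{e:fn} give
$$
|u_k(x)-u_{k+1}(x)|=|H_{D_{s_{k+1}}}(u_k-p)(x)|\le\xi(s_k)M_p(s_k)\,g_{s_{k+1}}(x)\le c\,\xi(s_k)a_k\,n(s_j).
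$$
Summing over $k$, we find $c_1\ge1$ such that
$$
c_1^{-1}a_N-c_1\sum_{k=N}^{j-1}\xi(s_k)a_k\le a_j\le c_1a_N+c_1\sum_{k=N}^{j-1}\xi(s_k)a_k .
$$
Fix $N$ such that $4c_1^3\sum_{k\ge N}\xi(s_k)\le1$. By induction $a_j\le2c_1a_N$ for all $j\ge N$, and then $a_j\ge a_N/(2c_1)$. The lemma follows because $n$ and $M_p$ are doubling.
\end{proof}

The errors will be controlled by the functions
$$
\chi_\alpha(t):=t|b|+\int\bar z^2\Big(\frac{\bar z}t\wedge\frac t{\bar z}\Big)^\alpha\nu(dz),\qquad\alpha\in(0,1].
$$
For every L\'evy measure, $\sum_{k\ge0}\chi_\alpha(2^{-k})<\infty$, and $\chi_\alpha(t)\asymp\chi_\alpha(t')$ for $t\le t'\le2t$.

\begin{proof}[\bf Proof of Theorem \ref{t:rate}]
Write $w=w_Q$ and $M=M_w$. Let $s$ be small and $y\in D_s$. Put $t=\delta_D(y)/2$ and $P=(t/s)^\gamma M(s)$. By \eqref{e:class}, $w\le cP$ on $B(y,2t)$. By \eqref{e:Sig} and the Schauder estimates,
\begin{equation}\label{e:sch}
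t|\nabla w|+t^2|\nabla^2w|+t^{5/2}[\nabla^2w]_{C^{1/2}(B(y,t))}\le cP\quad\text{on }B(y,t).
\end{equation}
In particular $|\Delta w(y)|=|(\Delta-L_D)w(y)|\le c\eta(s)t^{-2}P$. Apply \eqref{e:dyn} and Lemma \ref{l:bdry}(1) to $W$, and sum over the layers $\{2^{-i-1}s<\delta_D\le2^{-i}s\}$. This shows that $w$ differs by at most $c\eta(s)M(s)$ from the classical harmonic function in $D_s$ with the same boundary values. So Lemma \ref{l:asym} applies to $w$.

Put $\alpha=\eps/2$. If $\nu\ne0$, Lemmas \ref{l:asym} and \ref{l:doub}(2) give $M(r)\le c(r/s)^{2-\alpha}M(s)$ for $s\le r\le1$. Using this for $|z|\ge s$ and \eqref{e:class} for $t\le|z|\le s$, we get
\begin{equation}\label{e:far}
w(y+z)\le cP\,(\bar z/t)^{2-\alpha},\qquad|z|\ge t .
\end{equation}
If $\nu=0$, this estimate is not needed.

We now estimate $\sL w(y)$. By \eqref{e:sch} and \eqref{e:far}, the drift and the jumps with $|z|\ge t$ contribute at most $cPt^{-2}\chi_\alpha(t)$ in absolute value. For $|z|<t$,
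$$
\big|w(y+z)-w(y)-z\cdot\nabla w(y)-\tfrac12z^T\nabla^2w(y)z\big|\le cPt^{-2}|z|^2(|z|/t)^{1/2}.
$$
Furthermore,
$$
\Big\|I+\frac12\int_{|z|<t}zz^T\nu(dz)-\Sigma(2t)\Big\|\le\frac1t\int_{|z|<2t}|z|^3\,\nu(dz)\le c\chi_\alpha(t).
$$
Since $L_Dw(y)=0$, we conclude that $|\sL w(y)|\le ct^{-2}(t/s)^\gamma\chi_\alpha(t)M(s)$. Apply \eqref{e:dyn} and Lemma \ref{l:bdry}(1), this time to $X$, and sum over the layers. We find that $w$ satisfies the hypotheses of Lemma \ref{l:shadow} with
$$
\xi(s)=c\sum_{i\ge0}2^{-i\gamma}\chi_\alpha(2^{-i}s).
$$
Therefore, in \eqref{e:rate},
$$
\frac{n_{Q'}(\delta_D(x))}{n_{Q'}(r)}\asymp\frac{w_{Q'}(x)}{w_{Q'}(A_r(Q'))}\asymp\frac{w_Q(x)}{w_Q(A_r(Q))},
$$
where we also used \eqref{e:Mp}, \eqref{e:class} and the Harnack inequality for $L_D$. This proves the theorem.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:dini}]
Clearly (ii) implies (iii). If (iii) holds, then (A1) holds by Theorem \ref{t:main}(b), and (A3) follows from \eqref{e:nlin} and \eqref{e:A2n}. It remains to show that (i) implies (ii).

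Let $D$ be $C^{1,{\rm Dini}}$ and put $p(y)=(y_d-\varphi_Q(\wt y))^+\1_{B_R}(y)$. For small $s$ we have $M_p(s)\asymp s\asymp p(A_{s/2})$. Compare $p$ with
$$
q(y)=(y_d+2s\omega(2s))^+\wedge1 .
$$
We have $|p-q|\le4s\omega(2s)$ on $B_{2s}$, and $|p-q|\le c(|y|\wedge1)$ elsewhere. By \eqref{e:IW},
$$
H_{D_s}|p-q|\le4s\omega(2s)+cs^2\int_{|z|\ge s}\bar z\,\nu(dz)\le4s\omega(2s)+cs\chi_1(s)\quad\text{on }D_s .
$$
For $y\in D_s$, the function $q$ is affine on $B(y,\delta_D(y))\subset D_{2s}$. Hence $|\sL q(y)|\le k(\delta_D(y))$, with $k$ as in \eqref{e:k}. By \eqref{e:dyn}, Fubini's theorem and Lemma \ref{l:bdry}(1),
$$
|H_{D_s}q-q|\le cs^2|b|+c\int\bar z\,(\bar z\wedge s)^2\,\nu(dz)=cs\chi_1(s).
$$
So, for every $b$ and $\nu$, the function $p$ has the properties required in Lemma \ref{l:shadow}, with $\xi(s)=c(\omega(2s)+\chi_1(s))$.

Apply this first to Brownian motion, for which (A1) and (A2) are trivial. With \eqref{e:class} it gives the classical estimate $m_Q(r)\asymp r$ for $r\le1$; compare \cite{Wi}. Thus (A3) implies (A2) for $D$. We may now apply Lemma \ref{l:shadow} to $X$, and \eqref{e:rate} becomes
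\begin{equation}\label{e:lin}
f(x)\asymp f(A_r)\,\delta_D(x)/r,\qquad f\in\sH(Q,6Kr),\quad x\in D_r,\quad r\text{ small}.
\end{equation}

Finally let $r\le R$ and $f\in\sH(Q,r)$. Fix a small $\vartheta$. If $x\in D_{r/2}$ and $\delta_D(x)<\vartheta r$, we apply \eqref{e:lin} with radius $\vartheta r$ at a boundary point nearest to $x$. This reduces (ii) to showing that $f(x)\le cf(y)$ for $x,y\in D_{3r/5}$ with $\delta_D(x),\delta_D(y)\ge c_1r$.

If $\omega(r)\le c_1/4$, the segment $[x,y]$ has distance at least $cr$ from $D_r^c$, and Proposition \ref{p:har} applies. Otherwise $r$ is bounded below, so $f$ is harmonic in $B(x,4\rho)$ and in $B(y,4\rho)$ for a small constant $\rho$. If $|x-y|<2\rho$, we use Proposition \ref{p:har} again. If not, Lemma \ref{l:tail}(2), Proposition \ref{p:har} and the full support of $\nu$ give
$$
f(y)\ge cT_{y,\rho}(f)\ge cf(x)\inf_{\rho\le|a|\le3}\nu(B(a,\rho/2))\ge cf(x).\qedhere
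$$
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:sbm}]
Assume (A1), and let $|e|=1$ and $\rho=(r\wedge1)/8$. By Lemma \ref{l:doub}(1) and a chain of balls, $B((r-\rho)e,\rho)$ and $B((r+9\rho)e,\rho)$ have comparable $\nu$-measure. Since $j$ is non-increasing, \eqref{e:J} follows.

Conversely, \eqref{e:J} gives $\nu(B(a,r))\asymp j(|a|)r^d$ for $r\le(|a|/2)\wedge1$. Then (A1) and (A3) hold, and (A2) is equivalent to \eqref{e:subq}. So Theorem \ref{t:main} gives the criterion for the BHP, and by Theorem \ref{t:rate} the rate is $h_Q$.

If the BHP holds with rate $\delta_D$, then it also holds with rate $h_Q$. Applying both statements to $g$ gives $h_Q\asymp\delta_D$ near $Q$, so $m_Q(r)\asymp r$. Conversely, if \eqref{e:J} holds and $m_Q(r)\asymp r$, then \eqref{e:subq} holds. The proof of Theorem \ref{t:rate} gives $n_Q(s)/n_Q(r)\asymp s/r$, and \eqref{e:rate} becomes \eqref{e:lin}.
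\end{proof}

\section{Examples and counterexamples}

\begin{example}
The growth condition on $\mu$ cannot simply be deleted from \cite[Theorem 1.2]{KSV}. Consider the subordinate Brownian motion with Laplace exponent
$$
\phi(\lambda)=\lambda+\sum_{i\ge1}\frac\lambda{\lambda+\lambda_i},\qquad\lambda_i=e^{4i^2}.
$$
This is a complete Bernstein function, with $\mu(t)=\sum_i\lambda_ie^{-\lambda_it}$. We have $r^dj(r)=\sum_i\Theta(\sqrt{\lambda_i}\,r)$, where
$$
\Theta(u)=u^d\int_0^\infty(4\pi t)^{-d/2}e^{-u^2/(4t)-t}\,dt .
$$
The standard estimates for the Bessel kernel give $\Theta(u)\le cu$ for $u\le1$ and $\Theta(u)\asymp u^{(d+1)/2}e^{-u}$ for $u\ge1$. For $r_n=ne^{-2n^2}$ it follows that
$$
r_n^dj(r_n)\ge ce^{-n},\qquad r_n^dj(2r_n)\le c\big(ne^{-4n}+e^{-3n/2}\big).
$$
So \eqref{e:J} fails, and the BHP fails in \emph{every} bounded Lipschitz open set, including balls. The same conclusion holds for $\phi(\lambda)=\lambda+1-e^{-\lambda}$, where $j$ is Gaussian. By Lemma \ref{l:doub}(2), it also holds for every $\nu\ne0$ with bounded support.
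\end{example}

\begin{example}
Let $\varrho$ be a singular doubling measure on $\R$, as constructed in \cite{BA}, and let $\nu(dz)=e^{-|z|}\varrho(dz_1)\,dz_2\cdots dz_d$. Then
$$
\nu(B(a,r))\asymp e^{-|a|}r^{d-1}\varrho((a_1-r,a_1+r)),\qquad r\le1 .
$$
Doubling measures on $\R$ are reverse doubling, so (A1) and (A3) hold. Thus Theorem \ref{t:dini}(ii) holds for a process whose L\'evy measure is singular.
\end{example}

\begin{example}
Let $d=2$ and $\nu(dz)=e^{-|z|}|z-z_0|^{-\alpha}dz$, where $z_0\ne0$ and $0\le\alpha<2$. Let $D$ be a polygon with smallest interior angle $\vartheta$. Then (A1) holds, and for small $s\le r$,
$$
\sup_{|a|\ge2r}\frac{\nu(B(a,s))}{\nu(B(a,r))}\asymp\Big(\frac sr\Big)^{2-\alpha},\qquad\inf_{Q\in\partial D}\frac{m_Q(s)}{m_Q(r)}\asymp\Big(\frac sr\Big)^{\pi/\vartheta}.
$$
Hence the BHP holds in $D$ if and only if $\alpha+\pi/\vartheta<2$. In a disc it holds if and only if $\alpha<1$. So the critical angle depends on the process.
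\end{example}

\begin{example}\label{x:rate}
The decay rate need not be the Brownian one. Let $d=2$, $D=\{x_2>|x_1|/\sqrt3\}$ and $Q=0$, and put
$$
\nu(dz)=\frac{1+z_1^2/|z|^2}{|z|^4\log^2(e+1/|z|)}\,dz,\qquad v(x)={\rm Re}\,(x_2+ix_1)^{3/2}.
$$
Conditions (A1) and (A2) hold because $3/2<2$, and $h_0\asymp v$ near $0$. For small $r$, the matrix $\Sigma(r)$ is diagonal with $\Sigma_{11}(r)-\Sigma_{22}(r)\asymp1/\log(1/r)$. Therefore, near $0$,
$$
L_Dv(x)\le-c\,|x|^{-1/2}/\log(1/\delta_D(x)).
$$
By the maximum principle and \eqref{e:class}, $\ell(r):=\sup_{D_r}w_0/v$ is finite for small $r$.

The function $u=\ell(r)v-w_0$ is a non-negative supersolution for $L_D$ in $D_r$. Comparison with a paraboloid in $B(A_{r/2},r/8)$ gives $u\ge c\ell(r)r^{3/2}/\log(1/r)$ on $B(A_{r/2},r/16)$. The maximum principle and \eqref{e:class} then give $u\ge cw_0/\log(1/r)$ on $D_{\vartheta r}$, for a fixed $\vartheta\in(0,1)$. Hence
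$$
\ell(\vartheta r)\le\frac{\ell(r)}{1+c/\log(1/r)},
$$
and iteration shows that $\ell(0+)=0$. By Theorem \ref{t:rate}, $f(x)/h_0(x)\to0$ as $x\to0$ in $D$, for every $f\in\sH(0,r)$.
\end{example}

\end{document}
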